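\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\ux}{\underline{\bm x}}
\newcommand{\uy}{\underline{\bm y}}
\newcommand{\uz}{\underline{\bm z}}
\newcommand{\uu}{\underline{\bm u}}
\newcommand{\ud}{\underline{\bm d}}
\newcommand{\ue}{\underline{\bm e}}
\newcommand{\unu}{\underline{\bm\nu}}
\newcommand{\X}{\mathcal X}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Convergence Rate of Quadratic Transform and WMMSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen, Zhao, Chen, Zhang, and Cheng showed that the conventional and the nonhomogeneous quadratic transforms for fractional programming (FP) have a local error bound of $O(1/k)$ after $k$ iterations. We prove their bound, with the same constants, from one identity and one telescoping sum. The identity writes the surrogate function, at any point between the current iterate and the optimum, as a weighted average of three numbers. It follows that the error is controlled by the surrogate gap at the optimum alone. The argument needs neither an adaptively chosen parameter nor a nonlinear recursion, and it replaces concavity by one tangent inequality per iteration. It covers the weighted minimum mean square error (WMMSE) algorithm, and it allows the optimum to be nonisolated.
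\end{abstract}

\begin{IEEEkeywords}
Fractional programming (FP), quadratic transform, convergence rate, minorization-maximization (MM).
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{ractional} programming (FP) deals with objectives built from ratios. The ratios in this paper have the form
\begin{equation*}
\bm a(\ux)^\hh\bm Q(\ux)^{-1}\bm a(\ux),
\end{equation*}
where the vector $\bm a$ is affine and the matrix $\bm Q$ is quadratic in the variable $\ux$. The standard example is the signal-to-interference-plus-noise ratio (SINR).

\subsection{Motivation}

The quadratic transform \cite{FP1,FP2} maximizes a sum of such ratios by solving a sequence of quadratic problems. The WMMSE algorithm \cite{Christensen,Shi} is its best-known instance. Shen \emph{et al.} \cite[Proposition 3]{Shen} proved that, near a local optimum, the error after $k$ iterations is at most
\begin{equation*}
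\frac{2\Lambda R^2+2LR^3/3}{k+3}.
\end{equation*}
Here $R$ is the radius of the neighborhood, $L$ is a Lipschitz constant of the Hessian, and $\Lambda$ measures the curvature mismatch between the objective and its surrogate. Their proof makes no use of the quadratic form of the surrogate. We therefore ask:
\begin{itemize}
\item \emph{Does the quadratic form give a shorter proof?}
\item \emph{Which assumptions does the bound really need?}
\end{itemize}

\subsection{Literature Review}

The analysis in \cite{Shen}, whose result is restated in the survey \cite{survey}, views the quadratic transform as a minorization-maximization (MM) method \cite{matrixFP}. It follows a technique of Nesterov \cite{Nesterov}, as does Mairal's earlier analysis of general MM methods \cite[Proposition 2.2]{Mairal}. These are the closest works to ours. Both proofs bound the surrogate gap along the segment from the iterate to the optimum, and apply concavity on that segment. They then choose a point on the segment as a function of the unknown error, deal with the feasibility of this choice, and solve the resulting nonlinear recursion by passing to reciprocals. Lee and Wright \cite{LeeWright} treat quadratic models with varying curvature, with constants that involve the size of the curvature rather than the mismatch $\Lambda$. Shao \emph{et al.} \cite{Shao} recently addressed a different question, the number of WMMSE iterations needed to reach approximate stationarity.

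We borrow three ideas. Comparing the next iterate with a point on the segment to the optimum comes from \cite{Nesterov,Mairal}. The weight $2/(k+2)$ and the weighted telescoping sum are standard for the Frank--Wolfe method \cite{Jaggi,Freund}. Our tangent inequality is the first-order form of star-concavity \cite{NesterovPolyak}, which is known to suffice for Frank--Wolfe \cite{Millan,Rubio}.

\subsection{Main Results}

Our main result is a short proof of \cite[Proposition 3]{Shen} at full strength. The elementary identity \eqref{identity} reduces everything we need about the surrogate gap to one number per iteration, and a linear sum then gives the rate (Proposition \ref{prop:gap}). Second derivatives enter only at the end, to express that number through $\Lambda$, $L$, and $R$ (Proposition \ref{prop:main}).

The shorter proof also assumes less. This is useful because, as we show, an SINR objective over complex variables has no strict local maximum, whereas \cite{Shen} assumes one.

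The $O(1/k^2)$ bound for the extrapolated method is a separate statement, which \cite{Shen} quotes from a textbook. For completeness we prove a corrected form of it by the standard argument. We claim no novelty for that part.

\subsection{Paper Organization and Notation}

Section \ref{sec:prob} states the problem and Section \ref{sec:QT} describes the surrogates. The main proof is in Section \ref{sec:proof}. Section \ref{sec:ext} treats other FP problems, and Section \ref{sec:end} concludes.

We write $\ux=(\bm x_1,\ldots,\bm x_n)$ for the stacked variable, $(\cdot)^\hh$ for the conjugate transpose, and $\|\cdot\|$ for the Euclidean or spectral norm. Gradients, Hessians, and the inner product $\langle\cdot,\cdot\rangle$ refer to real coordinates. A function is \emph{quadratic} if it is a polynomial of degree at most two in these coordinates.

\section{Problem Statement}
\label{sec:prob}

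For $i=1,\ldots,m$, let $\bm a_i(\ux)\in\mathbb C^\ell$ be affine in $\ux$, and let
\begin{align*}
\bm Q_i(\ux)&=\bm N_i+\sum_{j=1}^n\bm B_{ij}\bm x_j\bm x_j^\hh\bm B_{ij}^\hh,\qquad \bm N_i\succeq\bm 0,\\
M_i(\ux)&=\bm a_i(\ux)^\hh\bm Q_i(\ux)^{-1}\bm a_i(\ux).
\end{align*}
Given weights $\omega_i>0$, the problem is
\begin{equation}
\label{prob}
\underset{\ux\in\X}{\text{maximize}}\quad f_o(\ux)=\sum_{i=1}^m\omega_iM_i(\ux).
\end{equation}
The objective is smooth on the open set $\Omega$ where every $\bm Q_i$ is nonsingular, and $\X\subseteq\Omega$ is closed and convex. The basic case in \cite{Shen} is $\bm a_i=\bm A_i\bm x_i$ and $\bm N_i=\bm 0$. Our form also includes the constants that \cite{Shen} inserts through dummy variables.

\section{Quadratic Transform}
\label{sec:QT}

Put $\bm y_i(\ux)=\bm Q_i(\ux)^{-1}\bm a_i(\ux)$ and
\begin{equation*}
f_q(\ux,\uy)=\sum_{i=1}^m\omega_i\Big[2\Re\{\bm y_i^\hh\bm a_i(\ux)\}-\bm y_i^\hh\bm Q_i(\ux)\bm y_i\Big].
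\end{equation*}
Completing the square gives
\begin{equation}
\label{square}
f_o(\ux)-f_q(\ux,\uy)=\sum_{i=1}^m\omega_i\big\|\bm Q_i(\ux)^{\frac12}\big(\bm y_i-\bm y_i(\ux)\big)\big\|^2.
\end{equation}
At the current point $\uz$, the \emph{conventional} and the \emph{nonhomogeneous} quadratic transforms (Algorithms 1 and 2 of \cite{Shen}) use the respective surrogates
\begin{align*}
r_q(\ux|\uz)&=f_q(\ux,\uy(\uz)),\\
r_t(\ux|\uz)&=r_q(\ux|\uz)-\sum_{j=1}^n(\bm x_j-\bm z_j)^\hh(\lambda_j\bm I-\bm D_j)(\bm x_j-\bm z_j),
\end{align*}
where $\bm D_j=\sum_i\omega_i\bm B_{ij}^\hh\bm y_i(\uz)\bm y_i(\uz)^\hh\bm B_{ij}$ and $\lambda_j\ge\lambda_{\max}(\bm D_j)$.

Let $r_k$ denote either surrogate at $\uz=\ux^{k-1}$. Starting from $\ux^0\in\X$, iteration $k$ takes $\ux^k$ to be a maximizer of $r_k$ over $\X$. By \eqref{square},
\begin{equation}
\label{MM}
r_k\text{ is quadratic},\quad r_k\le f_o,\quad r_k(\ux^{k-1})=f_o(\ux^{k-1}).
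\end{equation}
We use nothing else about the surrogates. Since $f_o-r_k$ attains its minimum over $\Omega$ at $\ux^{k-1}$, its gradient vanishes there and its Hessian is positive semidefinite there. Moreover,
\begin{equation}
\label{compare}
f_o(\ux^k)\ge r_k(\ux^k)\ge r_k(\uu)\quad\text{for all }\uu\in\X.
\end{equation}

\section{Convergence Analysis}

\subsection{Proof of the Convergence Rate}
\label{sec:proof}

Let $\ux^*$ maximize $f_o$ over $\X$, and let $f^*=f_o(\ux^*)$. Define the error, the surrogate gap at the optimum, and the height of the tangent plane at the optimum:
\begin{align*}
v_k&=f^*-f_o(\ux^k)\ge0,\\
\Delta_k&=f^*-r_k(\ux^*),\\
T_k&=f_o(\ux^{k-1})+\big\langle\nabla f_o(\ux^{k-1}),\ux^*-\ux^{k-1}\big\rangle.
\end{align*}

\begin{proposition}
\label{prop:gap}
If $T_k\ge f^*$ for all $k\ge1$, then $v_1\le\Delta_1$ and
\begin{equation}
\label{average}
v_k\le\frac{4}{k+3}\cdot\frac{2\Delta_1+\Delta_2+\cdots+\Delta_k}{k+1},\quad k\ge2.
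\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $\uu_t=(1-t)\ux^{k-1}+t\ux^*$ for $0\le t\le1$. Then
\begin{equation}
\label{identity}
r_k(\uu_t)=(1-t)f_o(\ux^{k-1})+t(1-t)T_k+t^2r_k(\ux^*),
\end{equation}
because both sides are quadratic in $t$, with the same value and slope at $t=0$ and the same value at $t=1$. The three weights are nonnegative and sum to one. Subtracting \eqref{identity} from $f^*$ and using \eqref{compare} and $T_k\ge f^*$, we get
\begin{equation}
\label{step}
v_k\le(1-t)v_{k-1}+t^2\Delta_k.
\end{equation}
Taking $t=1$ gives $v_1\le\Delta_1$. Taking $t=2/(k+2)$ gives
\begin{equation*}
(k+1)(k+3)v_k\le(k+2)^2v_k\le k(k+2)v_{k-1}+4\Delta_k.
\end{equation*}
Summing over iterations $2,\ldots,k$ leaves
\begin{equation*}
(k+1)(k+3)v_k\le 8v_1+4(\Delta_2+\cdots+\Delta_k),
\end{equation*}
and \eqref{average} follows.
\end{IEEEproof}

As in \cite{Shen}, define the curvature mismatch
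\begin{equation*}
\Lambda=\sup_{\uz\in\X}\lambda_{\max}\big(\nabla^2f_o(\uz)-\nabla^2_{\ux}r(\ux|\uz)\big)\ge0,
\end{equation*}
with $r=r_q$ or $r=r_t$ according to the algorithm. These are the constants $\Lambda_q$ and $\Lambda_t$ of that paper.

\begin{proposition}[Convergence Rate {\cite[Proposition 3]{Shen}}]
\label{prop:main}
Let $\X$ be the ball of radius $R$ centered at a local maximizer $\ux^*$. Suppose that $f_o$ is concave on $\X$ and that its Hessian is $L$-Lipschitz on $\X$. Then both algorithms satisfy
\begin{align}
f_o(\ux^*)-f_o(\ux^1)&\le\frac{\Lambda R^2}{2}+\frac{LR^3}{6},\label{rate1}\\
f_o(\ux^*)-f_o(\ux^k)&\le\frac{2\Lambda R^2+2LR^3/3}{k+3},\quad k\ge2.\label{ratek}
\end{align}
\end{proposition}

\begin{IEEEproof}
By concavity, $\ux^*$ maximizes $f_o$ over $\X$ and $T_k\ge f^*$. Put $\ud=\ux^*-\ux^{k-1}$ and $\varphi(s)=(f_o-r_k)(\ux^{k-1}+s\ud)$. Then $\varphi(0)=\varphi'(0)=0$. Since $\nabla^2r_k$ is constant, we also have $\varphi''(s)\le\Lambda\|\ud\|^2+sL\|\ud\|^3$ on $[0,1]$. Integrating twice gives
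\begin{equation}
\label{taylor}
\Delta_k=\varphi(1)\le\frac{\Lambda\|\ud\|^2}{2}+\frac{L\|\ud\|^3}{6}.
\end{equation}
Now use $\|\ud\|\le R$ and Proposition \ref{prop:gap}.
\end{IEEEproof}

This completes the proof of the main theorem. The further assumption $\nabla^2f_o(\ux^*)\prec\bm0$ of \cite{Shen} was not needed. Nothing below is used in the proof.

\begin{remark}
For the conventional transform, \eqref{square} gives
\begin{equation*}
\Delta_k=\sum_{i=1}^m\omega_i\big\|\bm Q_i(\ux^*)^{\frac12}\big(\bm y_i(\ux^{k-1})-\bm y_i(\ux^*)\big)\big\|^2.
\end{equation*}
Thus \eqref{average} bounds the error by $4/(k+3)$ times an average squared error of the auxiliary variables, without reference to any Hessian.
\end{remark}

\subsection{Nonisolated Optima}

The assumptions of \cite{Shen} can be met when a numerator has a constant term. For instance,
\begin{equation*}
\frac{|x+1|^2}{1+|x|^2}=2-\frac{|x-1|^2}{1+|x|^2}
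\end{equation*}
has a maximum at $x=1$ with a negative definite Hessian.

They cannot be met when every $\bm a_i$ is complex-linear, as for an SINR. In that case $f_o(e^{\mathrm j\theta}\ux)=f_o(\ux)$, so no nonzero point is a strict local maximizer. The origin, if it lies in $\Omega$, is a minimizer. If moreover every $\bm N_i\succ\bm0$, then $f_o$ is not even concave near a point with $f_o(\ux)>0$. Indeed, the midpoint of $e^{\pm\mathrm j\theta}\ux$ is $\ux\cos\theta$, and $f_o(\ux\cos\theta)<f_o(\ux)$ for small $\theta\ne0$.

Proposition \ref{prop:gap} remains available. Its proof uses $\ux^*$ only within a single iteration, so \emph{the maximizer in $T_k$ and $\Delta_k$ may depend on $k$}. For example, let $f_o(x)=|x|^2/(1+|x|^2)$ on the complex unit disk, and take $x^*=x^{k-1}/|x^{k-1}|$. The function $s^2/(1+s^2)$ is increasing and concave for $s\ge1/\sqrt3$, and $f_o(x^k)$ is nondecreasing by \eqref{compare}. Hence $T_k\ge f^*$ for all $k$ whenever $|x^0|\ge1/\sqrt3$.

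We do not claim that the tangent inequality holds for every FP problem. The following sufficient condition needs no concavity.

\begin{proposition}
\label{prop:growth}
Let $\nabla^2f_o$ be $L$-Lipschitz on $\X$, let $\Lambda<\infty$, and let $\xi,R>0$ satisfy $LR\le3\xi$. Suppose that for each $k\ge1$ there is a maximizer $\ux^*$ of $f_o$ over $\X$, possibly depending on $k$, such that $\nabla f_o(\ux^*)=\bm0$,
\begin{equation*}
\|\ux^{k-1}-\ux^*\|\le R,\quad\text{and}\quad v_{k-1}\ge\frac{\xi}{2}\|\ux^{k-1}-\ux^*\|^2.
\end{equation*}
Then \eqref{rate1} and \eqref{ratek} hold, and in addition
\begin{equation*}
v_k\le\bigg(1-\frac{\xi}{4(\Lambda+\xi)}\bigg)v_{k-1}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\subsection{Extrapolated Quadratic Transform}

Algorithm 3 of \cite{Shen} forms the nonhomogeneous surrogate at the extrapolated point
\begin{equation*}
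\unu^{k-1}=\ux^{k-1}+\max\Big\{\frac{k-3}{k},0\Big\}(\ux^{k-1}-\ux^{k-2}),
\end{equation*}
where $\ux^{-1}=\ux^0$. For a $C$-Lipschitz gradient, Proposition 4 of \cite{Shen} sets $\lambda_j=1/(2C)$ and states the bound $2Cv_0/(k+1)^2$. This statement needs correction. Multiply $f_o$ by $\varepsilon$ and let $\varepsilon\to0$. The first step then shrinks to zero, so $v_1/v_0\to1$, while the stated bound on this ratio tends to zero. The order $O(1/k^2)$ is nevertheless correct.

\begin{proposition}
\label{prop:acc}
Suppose that $f_o$ is concave with a $C$-Lipschitz gradient on a convex set containing $\X$ and all $\unu^k$. If every $\lambda_j$ equals a fixed $\lambda>0$ with $\lambda\ge C/2$, then
\begin{equation*}
v_k\le\frac{4\lambda\|\ux^0-\ux^*\|^2}{k^2},\quad k\ge1.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\section{Extension to Other FP Problems}
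\label{sec:ext}

Propositions \ref{prop:gap}--\ref{prop:growth} hold for any smooth objective whose surrogates satisfy \eqref{MM}. We check this property in two further cases.

\subsection{Log-Ratio Case}

Let $f_o=\sum_i\mu_i\log(1+M_i)$ with $\mu_i>0$, and put $\gamma_i=M_i(\ux^{k-1})$. The inequality $\log s\ge1-1/s$ yields the Lagrangian dual transform \cite{FP2}:
\begin{equation*}
\log(1+M_i)\ge\log(1+\gamma_i)-\gamma_i+(1+\gamma_i)\frac{M_i}{1+M_i},
\end{equation*}
with equality at $\ux^{k-1}$. Also
\begin{equation*}
\frac{M_i}{1+M_i}=\bm a_i^\hh\big(\bm Q_i+\bm a_i\bm a_i^\hh\big)^{-1}\bm a_i.
\end{equation*}
Completing the square in these ratios as in \eqref{square} produces the WMMSE surrogate. It is quadratic, lies below $f_o$, and touches $f_o$ at $\ux^{k-1}$, so \eqref{MM} holds. Subtracting a positive semidefinite quadratic form in $\ux-\ux^{k-1}$ preserves \eqref{MM}. This covers the nonhomogeneous variant \cite{Shen} and the low-rank variant \cite{Zhu}.

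\subsection{Matrix Ratio Case}

For matrix variables and the objective $\sum_i\omega_i\mathrm{tr}(\bm M_i)$, the numerators $\bm a_i$ and the auxiliary variables $\bm y_i$ become matrices. Taking traces in $f_q$, identity \eqref{square} holds with the Frobenius norm. Hence \eqref{MM} holds again.

\section{Conclusion}
\label{sec:end}

The $O(1/k)$ bound for the quadratic transform rests on the fact that a parabola is determined by two values and one slope. For the surrogate, these data are the current objective value, the tangent plane, and the gap at the optimum. One telescoping sum then recovers the constants of \cite{Shen}, under assumptions that also allow nonisolated optima.

\section*{Appendix A\\Proof of Proposition \ref{prop:growth}}

Put $\ud=\ux^*-\ux^{k-1}$, $\rho=\|\ud\|$, and $\psi(s)=f_o(\ux^{k-1}+s\ud)$. Then $\psi'(1)=0$ and $|\psi'''|\le L\rho^3$ on $[0,1]$. The error bound for the trapezoidal rule, applied to $\psi'$, gives
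\begin{equation*}
v_{k-1}=\int_0^1\psi'(s)\,ds\le\frac{\psi'(0)}{2}+\frac{L\rho^3}{12}.
\end{equation*}
Since $L\rho^3/6\le\xi\rho^2/2\le v_{k-1}$, we obtain $\psi'(0)\ge v_{k-1}$, which is $T_k\ge f^*$. The estimate \eqref{taylor} does not use concavity, so Proposition \ref{prop:gap} yields \eqref{rate1} and \eqref{ratek}.

Furthermore, \eqref{taylor} gives $\Delta_k\le(\Lambda+\xi)\rho^2/2\le\kappa v_{k-1}$ with $\kappa=(\Lambda+\xi)/\xi\ge1$. As in the strongly convex case of \cite{Mairal}, taking $t=1/(2\kappa)$ in \eqref{step} gives the linear rate.

\section*{Appendix B\\Proof of Proposition \ref{prop:acc}}

This is the standard argument of \cite{Beck,Chambolle}. With $\unu=\unu^{k-1}$, the iterate $\ux^k$ maximizes
\begin{equation*}
r(\ux)=f_o(\unu)+\langle\nabla f_o(\unu),\ux-\unu\rangle-\lambda\|\ux-\unu\|^2
\end{equation*}
over $\X$. Hence $r(\ux^k)\ge r(\uu)+\lambda\|\uu-\ux^k\|^2$ for $\uu\in\X$. The condition $\lambda\ge C/2$ gives $f_o(\ux^k)\ge r(\ux^k)$, and concavity gives $r(\uu)\ge f_o(\uu)-\lambda\|\uu-\unu\|^2$. Therefore
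\begin{equation}
\label{three}
v_k+\lambda\|\uu-\ux^k\|^2\le f^*-f_o(\uu)+\lambda\|\uu-\unu^{k-1}\|^2.
\end{equation}
For $k\ge2$, define
\begin{equation*}
\ue_k=2\ux^*+(k-2)\ux^{k-1}-k\ux^k,\quad E_k=k^2v_k+\lambda\|\ue_k\|^2.
\end{equation*}
Using \eqref{three} with $\uu=\ux^*$ at $k=1$ and $k=2$ gives $v_1\le\lambda\|\ux^0-\ux^*\|^2$ and $E_2\le4\lambda\|\ux^0-\ux^*\|^2$.

For $k\ge3$, take $\uu=\big((k-2)\ux^{k-1}+2\ux^*\big)/k$. Then $k(\uu-\ux^k)=\ue_k$ and $k(\uu-\unu^{k-1})=\ue_{k-1}$. Multiplying \eqref{three} by $k^2$ and using concavity, we get
\begin{equation*}
E_k\le k(k-2)v_{k-1}+\lambda\|\ue_{k-1}\|^2\le E_{k-1}.
\end{equation*}
Thus $k^2v_k\le E_2$ for all $k\ge2$, which proves the claim.

\end{document}
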